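\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[totalwidth=14.6cm,totalheight=23cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ads}{\mathbb{A}\mathrm{d}\mathbb{S}^3}
\newcommand{\HP}{\mathbb{HP}^3}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Id}{\mathrm{Id}}

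\begin{document}

\title[Transition of convex core doubles]{A short proof of the transition of convex core doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaf proved that two filling weighted multicurves on a surface $\Sigma$ of finite type determine a geometric transition on $\Sigma\times\mathbb{S}^1$, singular along a link, from hyperbolic to Anti-de Sitter geometry through Half-pipe geometry. We give a short proof that treats the three geometries at once and includes the cusps. All holonomies and limit curves are read off from one holomorphic disc of quasi-Fuchsian groups, and the developing maps are obtained by moving the vertices of a triangulation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of geometric structures that collapses can sometimes be rescaled and continued in another geometry. Danciger \cite{Dan13,Dan14} showed that a collapse of hyperbolic three-manifolds onto a plane may continue in Anti-de Sitter (AdS) geometry, and he introduced Half-pipe (HP) geometry to describe the moment of transition.

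Each of these geometries has a theory of convex cores for surface groups, due to Thurston \cite{Thu}, Mess \cite{Mes} and Barbot--Fillastre \cite{BF} respectively. Diaf \cite{Dia} joined the three theories by a transition. The purpose of this paper is to give a simpler proof of his theorem.

\subsection{The transition of convex core doubles}
Throughout, $\Sigma$ is a closed oriented surface with finitely many points removed (possibly none), and $\chi(\Sigma)<0$.

\begin{theorem}[{\cite[Theorem 1.1]{Dia}}]\label{main}
Let $\lambda,\mu$ be weighted multicurves filling $\Sigma$, and put
\[
L=(|\lambda|\times\{1\})\cup(|\mu|\times\{-1\}),\qquad M=(\Sigma\times\mathbb{S}^1)\setminus L .
\]
There is a continuous path $(\mathcal P_t)_{|t|<\epsilon}$ of real projective structures on $M$, with cone singularities along $L$, having the following properties.
\begin{enumerate}
\item For $t>0$ (resp.\ $t<0$), $\mathcal P_t$ is conjugate to the hyperbolic (resp.\ AdS) doubled convex core structure with bending data $(|t|\lambda,|t|\mu)$.
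\item $\mathcal P_0$ is the HP doubled convex core structure with bending data $(\lambda,\mu)$.
\item Along a component of $L$ of weight $a$, the cone angle is $2(\pi-|t|a)$ for $t>0$, it is $-2|t|a$ for $t<0$, and it is $-2a$ for $t=0$.
\item Each puncture has a neighborhood $V$, independent of $t$, on which $\mathcal P_t$ makes $V\times\mathbb{S}^1$ conjugate to a hyperbolic, AdS or HP cusp, according as $t>0$, $t<0$ or $t=0$.
\end{enumerate}
\end{theorem}

Continuity of the path means that the holonomies and the developing maps vary continuously, the latter in the compact-open topology. The other terms are defined in Sections \ref{models} and \ref{cores}.

\subsection{The strategy of the proof}
The proof in \cite{Dia} starts from the hyperbolic and AdS convex cores with the given bending \cite{BO,BS} and from their convergence to a Fuchsian limit \cite{Ser,BS}. It controls their collapse by width estimates \cite{Ser,Sep}. It then builds developing maps from transverse vector fields, the Ehresmann--Thurston principle and an isotopy extension theorem. The cusps and the HP limit curve need separate arguments.

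None of these tools is used here. We construct the convex cores in three steps.
\begin{enumerate}
\item The implicit function theorem gives hyperbolic metrics $m_\pm(z)$, \emph{even} in $z$, such that twisting $m_+(z)$ along $z\lambda$ and $m_-(z)$ along $-z\mu$ produces the same surface. For complex $z$, its holonomy is quasi-Fuchsian and its limit set moves holomorphically.
\item We substitute for $z$ a number $\kappa$ with $\kappa^2=-t|t|$. This produces the holonomy and the limit curve in all three geometries, continuously in $t$. Evenness says that $m_\pm(\kappa)$ is real, so the twists become pure bendings.
\item We triangulate the HP convex core and let the vertices follow the limit curve. The resulting simplicial map is the developing map.
\end{enumerate}
Apart from standard facts, the proof rests on two classical results, stated below as Theorems \ref{KW} and \ref{motion}. Neither concerns convex cores, AdS geometry or HP geometry.

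Several of the ideas are borrowed. The algebra generated by $\kappa$ is Danciger's \cite{Dan13,Dan14}. Step (1) is a variant of Bonahon's transversality argument for small bending \cite{Bon}, which Bonsante and Schlenker adapted to AdS geometry \cite{BS}. That bending is a twist by a non-real amount is well known \cite{McM,Mes,BB}, and Danciger, Maloni and Schlenker use this in all three geometries for ideal polyhedra \cite{DMS}. For HP convex hulls and infinitesimal earthquakes, see \cite{BF,Dia2}. Deforming a structure by moving the vertices of a triangulation goes back to Thurston \cite{Thu}. The simplification comes from using one even solution, and one holomorphic motion, for every value of $t$.

\subsection{Organization of the paper}
Sections \ref{models} and \ref{cores} contain definitions and the two quoted theorems. The three steps occupy Sections \ref{hol}, \ref{hull} and \ref{dev}. In Section \ref{double} we double the cores, describe the cusps and prove Theorem \ref{main}.

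\section{Geometric transition from \texorpdfstring{$\HH^3$}{H3} to \texorpdfstring{$\ads$}{AdS3}}\label{models}

\subsection{The three geometries}
We use the model of \cite[Section 2]{Dan14}. For $t\in\R$, let $\B_t=\R\oplus\R\kappa$ be the algebra with $\kappa^2=-t|t|$ and conjugation $\bar\kappa=-\kappa$. Identify $\R^4$ with the Hermitian matrices over $\B_t$:
\[
x=\begin{pmatrix}x_0+x_1&x_2+\kappa x_3\\ x_2-\kappa x_3&x_0-x_1\end{pmatrix},
\qquad q_t(x):=-\det x=-x_0^2+x_1^2+x_2^2+t|t|x_3^2 .
\]
Let $\langle\cdot,\cdot\rangle_t$ be the bilinear form of $q_t$, and let $\X_t=\{q_t<0\}\subset\RP^3$. A matrix $A\in\SL_2(\B_t)$ acts on $\R^4$ by $x\mapsto AxA^*$. These maps form a group $\G_t$ preserving $q_t$. For $t\ne0$ put $\tau_t=\mathrm{diag}(1,1,1,1/|t|)$.
\begin{itemize}
\item If $t>0$, then $\kappa\mapsto it$ identifies $\B_t$ with $\C$, and $(\G_t,\X_t)$ is hyperbolic geometry conjugated by $\tau_t$. The point $[vv^*]$ of $\partial\X_t$ is $[v]\in\CP^1$.
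\item If $t<0$, then $\kappa\mapsto(|t|,-|t|)$ identifies $\B_t$ with $\R\times\R$, and $(\G_t,\X_t)$ is AdS geometry conjugated by $\tau_t$. For $v=(v_1,v_2)\in\R^2\times\R^2$, the point $[vv^*]$ of $\partial\X_t$ is $([v_1],[v_2])\in\RP^1\times\RP^1$.
\item If $t=0$, then $(\G_0,\X_0)$ is HP geometry. In the chart $x_0=1$, $\X_0$ is the vertical cylinder over the Klein disc. Matrices of the form $\Id+\kappa Y$ preserve $x_0,x_1,x_2$.
\end{itemize}

Real matrices preserve the coordinate $x_3$ and act in the usual way on the plane $\HH^2=\X_t\cap\{x_3=0\}$, whose boundary is $\RP^1$. The images of $\HH^2$ under $\G_t$ are called \emph{spacelike planes}. The reflection $j=\mathrm{diag}(1,1,1,-1)$ in $\HH^2$ satisfies $jAj=\bar A$. Its conjugates under $\G_t$ are the reflections in spacelike planes.

Put $T(z)=\mathrm{diag}(e^{-z/2},e^{z/2})$. For real $z$, this translates $\HH^2$ by $z$ along the geodesic $x_2=x_3=0$. On the other hand, $T(a\kappa)$ fixes $x_0,x_1$ and multiplies $x_2+\kappa x_3$ by $e^{-a\kappa}$. So $T(a\kappa)$ is a \emph{rotation} about this geodesic, of angle $|t|a$ if $t\neq0$ and of angle $a$ if $t=0$.

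\subsection{Evaluation at \texorpdfstring{$\kappa$}{kappa}}
Let $\U\subset\C$ be a disc centred at $0$, and let $h$ be holomorphic on $\U$ and real on $\U\cap\R$. Write $h(z)=h_0(z^2)+zh_1(z^2)$ and, for $t\in\U\cap\R$, set
\[
h(\kappa)=h_0(-t|t|)+\kappa\,h_1(-t|t|)\in\B_t .
\]
The map $h\mapsto h(\kappa)$ is a ring homomorphism. For $t>0$, $t<0$ and $t=0$ respectively,
\begin{equation}\label{three}
h(\kappa)=h(it),\qquad h(\kappa)=\big(h(|t|),h(-|t|)\big),\qquad h(\kappa)=h(0)+\kappa h'(0).
\end{equation}
We shall use three properties.
\begin{itemize}
\item[(E1)] If $h$ is even, then $h(\kappa)$ is real.
\item[(E2)] If $h$ has no zero, then $h(\kappa)\overline{h(\kappa)}>0$. If $|h|>1$ on $\U$, then $h(\kappa)\overline{h(\kappa)}>1$.
\item[(E3)] The two real components of $h(\kappa)$ are continuous in $(t,h)$, for locally uniform convergence of $h$.
\end{itemize}
The first is clear. The second holds because the product equals $|h(it)|^2$, $h(|t|)h(-|t|)$ or $h(0)^2$. The third follows from Cauchy's estimates.

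\subsection{Horospheres and cusps}
Let $p$ be a null vector of $q_t$ that is not on the $x_3$-axis. The \emph{height} of $[x]$ with respect to $p$ is $-q_t(x)/\langle x,p\rangle_t^2$. For $R>0$, the points of height $R$ form a \emph{horosphere} and those of greater height form a \emph{horoball}. Following \cite{RS}, a \emph{cusp} is the quotient of a horoball by a subgroup of $\G_t$ that fixes $p$ and acts freely, properly and cocompactly on the horosphere.

\section{Convex core structures}\label{cores}

\subsection{Preliminaries}
Put $\Gamma=\pi_1(\Sigma)$. Let $\mathcal T$ be the Teichm\"uller space of complete finite-area hyperbolic metrics on $\Sigma$. We call their holonomies \emph{Fuchsian}.

A \emph{weighted multicurve} is a finite family of disjoint, pairwise non-isotopic, essential, non-peripheral simple closed curves with positive weights. We write $|\lambda|$ for the union of the curves of $\lambda$. Two weighted multicurves \emph{fill} if their geodesic representatives cut $\Sigma$ into discs and once-punctured discs.

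Let $E^{z\lambda}\colon\mathcal T\to\mathcal T$ be the left twist by $za$ along each curve of $\lambda$ of weight $a$. This is a real analytic flow; denote its vector field by $e_\lambda$.

\begin{theorem}[Kerckhoff \cite{Ker}, Wolpert \cite{Wol82,Wol87}]\label{KW}
If $\lambda$ and $\mu$ fill, then $e_\lambda+e_\mu$ has exactly one zero $k\in\mathcal T$, and its linearization at $k$ is invertible.
\end{theorem}

Indeed, $e_\lambda+e_\mu$ is the symplectic gradient of the length function $l_\lambda+l_\mu$, whose only critical point is a nondegenerate minimum. For this formulation, with punctures allowed, see \cite[Section 1]{Bon}.

\begin{theorem}[\cite{Ber,Mar,MSS}]\label{motion}
Let $\eta_z\colon\Gamma\to\PSL_2(\C)$ be representations depending holomorphically on $z\in\U$ and sending peripheral elements to parabolics, with $\eta_0$ Fuchsian. After shrinking $\U$, each $\eta_z$ is quasiconformally conjugate to $\eta_0$. Moreover, there is a continuous map $\U\times\RP^1\to\CP^1$, $(z,\theta)\mapsto f_z(\theta)$, holomorphic in $z$, such that $f_0$ is the inclusion and $f_z$ is an $(\eta_0,\eta_z)$-equivariant homeomorphism onto the limit set of $\eta_z$.
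\end{theorem}

The first assertion is the quasiconformal stability of Fuchsian groups (see \cite[Section 9]{Mar}). The second is the $\lambda$-lemma applied to the attracting fixed points, as in \cite{Sul}.

\subsection{Convex cores and their doubles}
The following definitions are those of \cite{Dia}, transported by $\tau_t$.

\begin{defi}
A representation $\rho\colon\Gamma\to\G_t$ is \emph{quasi-Fuchsian with limit curve} $\Lambda$ in the following cases.
\begin{itemize}
\item $t>0$: $\rho$ is a quasiconformal deformation of a Fuchsian representation, and $\Lambda$ is its limit set.
\item $t<0$: both components of $\rho$ are Fuchsian, and $\Lambda$ is the graph of the orientation-preserving homeomorphism of $\RP^1$ that conjugates them.
\item $t=0$: the action induced on $\HH^2$ is Fuchsian, and $\Lambda$ is a $\rho$-invariant graph of a continuous function on $\partial\HH^2$.
\end{itemize}
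A \emph{convex core structure} is a $(\G_t,\X_t)$-structure on $\Sigma\times[0,1]$ with quasi-Fuchsian holonomy, whose developing map is a homeomorphism onto the convex hull of $\Lambda$ in $\X_t$.
\end{defi}

Such a structure has \emph{bending data} $(\lambda,\mu)$ if its upper and lower boundaries are made of pieces of spacelike planes, bent along $|\lambda|$ and $|\mu|$ respectively, with the weights as exterior dihedral angles. Gluing it to its mirror image gives the \emph{doubled convex core structure} on $\Sigma\times\mathbb S^1$, singular along the bending curves.

\begin{remark}
We construct a convex core structure for each $t$, and never use its uniqueness. Uniqueness is proved in \cite{BO} for $t>0$, and in \cite{BS} for small $t<0$ and closed $\Sigma$; see \cite[Section 3]{Dia} for the punctured case.
\end{remark}

\section{Transition of holonomy}\label{hol}

From now on $\lambda$ and $\mu$ are fixed and fill $\Sigma$. We shrink the disc $\U$ and the interval $|t|<\epsilon$ finitely many times without changing notation.

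\subsection{An even solution of the twist equation}

\begin{lemma}\label{even}
There are real analytic curves $m_\pm(z)$ in $\mathcal T$, defined near $z=0$ and even in $z$, such that $m_\pm(0)=k$ and $E^{z\lambda}(m_+(z))=E^{-z\mu}(m_-(z))$.
\end{lemma}

\begin{proof}
In an analytic chart centred at $k$, separate the even and odd powers of $z$:
\[
E^{z\lambda}(x)-E^{-z\mu}(y)=\Phi(z^2,x,y)+z\,\Psi(z^2,x,y).
\]
Then $\Phi(0,x,y)=x-y$ and $\Psi(0,x,y)=e_\lambda(x)+e_\mu(y)$. By Theorem \ref{KW}, $(\Phi,\Psi)$ vanishes at the origin and its differential in $(x,y)$ is invertible there. The analytic implicit function theorem solves $\Phi=\Psi=0$ for $x$ and $y$ as functions of $z^2$.
\end{proof}

\subsection{Bending cocycle}
Use the metric $k$ to identify $\widetilde\Sigma$ with $\HH^2$. The lifts of the geodesics of $\lambda$ and $\mu$ are the \emph{leaves}. The leaves of $\lambda$ cut $\HH^2$ into closed \emph{upper regions}, and those of $\mu$ cut it into closed \emph{lower regions}. Put $s_P=1$ if the region $P$ is upper and $s_P=-1$ if it is lower, and let $\partial P\subset\RP^1$ be its set of ideal points. Two regions of the same kind are \emph{adjacent} if they share a leaf.

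Choose holonomies $\sigma^\pm_z$ of $m_\pm(z)$, analytic and even in $z$, with $\sigma_0^+=\sigma_0^-$ the given action on $\HH^2$. Below, $\pm$ is the sign of $s_P$. Let $P,P'$ be adjacent along a leaf of weight $a$, and realize this leaf as a geodesic for $\sigma_z^\pm$. Choose $g=g(z)\in\PSL_2(\R)$, analytic and even in $z$, taking $\{x_2>0\}$ to the side of this geodesic that corresponds to $P'$.

We claim that there are holonomies $\eta_z$ of the common point in Lemma \ref{even}, and elements $\beta_P(z)\in\PSL_2(\R)$, all analytic in $z$, such that $\beta_P(0)=\Id$ and
\begin{align}
\beta_{P'}(z)&=\beta_P(z)\,g(z)\,T(s_Paz)\,g(z)^{-1}, \label{cocycle}\\
\beta_{\gamma P}(z)\,\sigma_z^\pm(\gamma)&=\eta_z(\gamma)\,\beta_P(z)\qquad(\gamma\in\Gamma). \label{equiv}
\end{align}
For the upper regions this is the definition of the twist, once $\HH^2$ is oriented so that it is a left twist. One sets $\beta_P=\Id$ on a base region, extends by \eqref{cocycle}, and defines $\eta_z$ by \eqref{equiv}. By Lemma \ref{even}, the same procedure for the lower regions gives a representation conjugate to $\eta_z$. The conjugating element is determined by its effect on three attracting fixed points, so it is analytic in $z$ and is the identity at $z=0$. Multiplying the lower $\beta_P$ on the left by it proves the claim.

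The group $\Gamma$ is finitely generated and has finitely many orbits of regions and leaves. So, with $g$ chosen equivariantly, all these functions extend holomorphically to one disc $\U$. They lift to $\SL_2(\C)$ up to a constant sign, which does not affect the action on $\R^4$. We may therefore define elements of $\G_t$, continuous in $t$, by
\[
\rho_t(\gamma)=\eta_\kappa(\gamma),\qquad b_{P,t}=\beta_P(\kappa).
\]
Then $\rho_t$ is a representation, and \eqref{cocycle} and \eqref{equiv} hold at $z=\kappa$. By (E1), \emph{the matrices $\sigma^\pm_\kappa(\gamma)$ and $g(\kappa)$ are real}.

\subsection{The limit curve}
Peripheral elements have $\mathrm{tr}^2\eta_z=4$ for real $z$, hence for all $z$. So Theorem \ref{motion} applies to $\eta_z$. We may assume that $f_z(\RP^1)$ avoids $\pm i$. Represent $f_z(\theta)$ by a vector $v_\theta(z)\in\C^2$, holomorphic in $z$, whose two coordinates have squares summing to $1$. This vector is real for real $z$. It is unique, and continuous in $\theta$, up to a constant sign.

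By (E3), the null vector $v_\theta(\kappa)v_\theta(\kappa)^*\in\R^4$ is continuous in $(t,\theta)$. Its coordinate $x_0$ equals $1/2$ at $t=0$, so it is positive for small $t$. Let $\xi_t(\theta)$ be the multiple of this vector with $x_0=1$. We identify the chart $x_0=1$ with $\R^3$, and put $\Lambda_t=\xi_t(\RP^1)\subset\R^3$.

\begin{prop}[Transition of holonomy]\label{curve}
For small $t$ the following hold.
\begin{enumerate}
\item $\rho_t$ is quasi-Fuchsian with limit curve $\Lambda_t$, and $\xi_0(\theta)$ lies vertically over $\theta$.
\item $\rho_t(\gamma)\xi_t(\theta)=c\,\xi_t(\gamma\theta)$ with $c>0$. If $\gamma$ is hyperbolic with attracting point $\theta$, then $c>1$. If $\gamma$ is parabolic and fixes $\theta$, then $c=1$.
\item $\langle\xi_t(\theta),\xi_t(\theta')\rangle_t<0$ whenever $\theta\neq\theta'$.
\end{enumerate}
\end{prop}

\begin{proof}
(2) We have $\eta_z(\gamma)v_\theta(z)=h(z)v_{\gamma\theta}(z)$, where $h$ has no zero. In the hyperbolic case $|h|>1$, and in the parabolic case $h=\pm1$. Apply (E2).

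(1) Use \eqref{three}. For $t>0$, we have $\rho_t=\eta_{it}$ and $\Lambda_t=f_{it}(\RP^1)$. For $t<0$, we have $\rho_t=(\eta_{|t|},\eta_{-|t|})$, and $\Lambda_t$ is the graph of $f_{-|t|}\circ f_{|t|}^{-1}$. For $t=0$, the first three coordinates of $\xi_0(\theta)$ are those of $\theta\in\partial\HH^2$. So $\Lambda_0$ is a continuous graph, and it is invariant by (2).

(3) Let $A(z)$ be the matrix with columns $v_\theta(z)$ and $v_{\theta'}(z)$. Its determinant has no zero, because $f_z$ is injective. Up to a positive factor, the product in (3) is
\[
q_t\big(A(\kappa)A(\kappa)^*\big)=-\det A(\kappa)\,\overline{\det A(\kappa)},
\]
which is negative by (E2).
\end{proof}

\section{Transition of the convex core}\label{hull}

Let $C_t$ be the convex hull of $\Lambda_t$ in $\R^3$, and put $K_t=C_t\setminus\Lambda_t$. By Proposition \ref{curve}(3), the map $\xi_t$ is injective, $K_t=C_t\cap\X_t$, and every point of $\Lambda_t$ is an extreme point of $C_t$. Thus $K_t$ is convex, and it is the convex hull of $\Lambda_t$ in $\X_t$. By Proposition \ref{curve}(2), $\rho_t(\Gamma)$ preserves the positive cone over $C_t$.

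\subsection{Support planes}
For each region $P$, define the linear form
\[
\ell_{P,t}=-s_P\;x_3\circ b_{P,t}^{-1}.
\]
It defines the spacelike plane $b_{P,t}(\HH^2)$. Since $\sigma_\kappa^\pm(\gamma)$ is real, \eqref{equiv} gives
\begin{equation}\label{forms}
\ell_{\gamma P,t}\circ\rho_t(\gamma)=\ell_{P,t}.
\end{equation}

\begin{lemma}\label{support}
For small $t$ and every region $P$, the function $\ell_{P,t}\circ\xi_t$ vanishes on $\partial P$ and is positive on $\RP^1\setminus\partial P$.
\end{lemma}

\begin{proof}
The stabilizer $\Gamma_P$ of $P$ is non-elementary, with limit set $\partial P$. Let $\theta$ be the attracting point of a hyperbolic element $\gamma\in\Gamma_P$. Then $\rho_t(\gamma)$ preserves $\ell_{P,t}$ and multiplies $\xi_t(\theta)$ by some $c>1$, so $\ell_{P,t}(\xi_t(\theta))=0$. Such points are dense in $\partial P$, which proves the vanishing.

We prove positivity first at $t=0$. Here $b_{P,0}$ preserves $x_0,x_1,x_2$, and $x_3\circ T(-s_Pa\kappa)=x_3+s_Pa\,x_2$. So for adjacent regions, \eqref{cocycle} gives
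\begin{equation}\label{jump}
\ell_{P,0}-\ell_{P',0}=a\;x_2\circ g(0)^{-1}.
\end{equation}
The right side is positive exactly over the open side of the common leaf that faces $P'$. Let $P''$ be any region of the same kind as $P$. Summing \eqref{jump} along the chain of regions from $P$ to $P''$ shows that $\ell_{P,0}\circ\xi_0\geq\ell_{P'',0}\circ\xi_0=0$ on $\partial P''$. The union of the sets $\partial P''$ is dense, so $\ell_{P,0}\circ\xi_0\ge0$ everywhere, for every $P$. A point $\theta\notin\partial P$ lies in the open arc cut off by a boundary leaf of $P$. If $P'$ is the region across that leaf, then \eqref{jump} gives $\ell_{P,0}(\xi_0(\theta))>\ell_{P',0}(\xi_0(\theta))\geq0$.

Finally, there are finitely many orbits of regions. Each $\Gamma_P$ acts cocompactly on $\RP^1\setminus\partial P$, since the boundary leaves of $P$ cover finitely many closed geodesics. By \eqref{forms} and Proposition \ref{curve}(2), it is therefore enough to check positivity for finitely many $P$, each on a compact set. This is an open condition on $t$.
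\end{proof}

\subsection{Faces and edges}
By Lemma \ref{support}, the set $F_{P,t}=K_t\cap\{\ell_{P,t}=0\}$ is the convex hull of $\xi_t(\partial P)$ in $\X_t$. We call it a \emph{face}. It is two-dimensional, it lies in $\partial C_t$, and $C_t$ has non-empty interior. To each leaf corresponds an \emph{edge} of $K_t$, the open segment joining the $\xi_t$-images of its endpoints.

The faces $F_{P,t}$ and $F_{Q,t}$ meet in the convex hull of $\xi_t(\partial P\cap\partial Q)$ in $\X_t$. So distinct faces of the same kind meet only when the regions are adjacent, and then along an edge. An upper face never meets a lower face. Otherwise $P\cap Q$ would contain a complete geodesic, which would cross no leaf, contrary to the filling hypothesis.

At $t=0$, vertical projection maps $F_{P,0}$ homeomorphically onto $P$. If $P$ is upper and $Q$ is lower, then the part of $K_0$ over $P\cap Q$ is given by $\ell_{P,0}\geq0$ and $\ell_{Q,0}\ge0$, and each of its fibres is a non-degenerate segment. In particular $\partial K_0$ is the union of the faces. Parametrizing the fibres affinely, we identify equivariantly
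\[
K_0=\widetilde\Sigma\times[0,1].
\]
The edges are then the leaves of $\lambda$ in the top boundary and the leaves of $\mu$ in the bottom boundary.

\section{Transition of developing map}\label{dev}

\subsection{A triangulation of the Half-pipe core}
Since $\lambda$ and $\mu$ fill, the leaves cut $\HH^2$ into compact convex polygons and lifts of once-punctured polygons. Cut each of the latter into triangles by joining its vertices to its parabolic point. This gives a locally finite invariant tiling, with finitely many orbits of tiles.

Over each closed tile, $C_0$ is a convex polytope: a prism, or a pyramid with apex on $\Lambda_0$. These polytopes form a polyhedral complex covering $K_0$. We call its vertices \emph{corners}. A corner is either \emph{ideal}, that is, equal to $\xi_0(\theta)$ for a parabolic point $\theta$, or it lies over a crossing of two leaves, and hence on an edge of $K_0$.

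We attach to each corner $v$ a vector $v_t$ in the cone over $C_t$. Choose one corner in each orbit. If it is $\xi_0(\theta)$, put $v_t=\xi_t(\theta)$. If it is $c\,\xi_0(\theta)+c'\xi_0(\theta')$, where $\theta,\theta'$ are the endpoints of a leaf, put
\[
v_t=c\,\xi_t(\theta)+c'\xi_t(\theta').
\]
Extend by $(\gamma v)_t=\rho_t(\gamma)v_t$. This is consistent, because $\Gamma$ acts freely on the non-ideal corners and the stabilizer of a parabolic point $\theta$ fixes the vector $\xi_t(\theta)$.

For each cell of the complex, let $v_t$ be the sum of the vectors of its corners, and take $[v_0]$ as its barycentre $v$. The barycentric subdivision is an invariant triangulation, in which each simplex has at most one ideal vertex. On each simplex, define
\[
D_t\Big[\sum_v c_v\,v_0\Big]=\Big[\sum_v c_v\,v_t\Big]\qquad(c_v\ge0).
\]
This gives a $(\rho_0,\rho_t)$-equivariant map $D_t\colon K_0\to K_t$. It is jointly continuous in $t$ and the point, and $D_0$ is the identity. By Lemma \ref{support}, the number $\ell_{P,t}(v_t)\geq0$ vanishes exactly when $\ell_{P,0}(v_0)$ does. Hence
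\begin{equation}\label{faces}
D_t^{-1}(F_{P,t})=F_{P,0}\qquad\text{for every region }P.
\end{equation}

\subsection{Developing map of the convex core structure}
We use invariance of domain in the following form.
\begin{itemize}
\item[$(*)$] A continuous, locally injective map between $n$-manifolds with boundary that sends boundary to boundary is a local homeomorphism.
\end{itemize}
Indeed, the usual statement shows that the map sends interior to interior, and it then applies to the induced map of doubles.

\begin{theorem}[Transition of geometric structures]\label{homeo}
For small $t$, the map $D_t\colon K_0\to K_t$ is a homeomorphism.
\end{theorem}

\begin{proof}
\emph{Step 1: $D_t$ is locally injective.} The open stars of the non-ideal vertices cover $K_0$ and fall into finitely many orbits. So it suffices to show that $D_t$ is injective on one closed star $S$, for small $t$. Note that $S$ is a finite complex.

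If two points of $S$ have the same image, then $\sum c_vv_t=\sum c'_vv_t$ for two distinct families of non-negative coefficients, each supported on a simplex of $S$. Subtract $\sum\min(c_v,c_v')v_t$ from both sides. Both sides remain non-zero, since $x_0(v_t)>0$ for all $v$. Thus two disjoint simplices of $S$ have intersecting images. This does not happen at $t=0$, and so by compactness it does not happen for small $t$.

\emph{Step 2: $D_t$ is proper.} Fix $t$. It suffices to show that
\begin{equation}\label{proper}
y_n\to\xi_0(\theta)\quad\Longrightarrow\quad D_t(y_n)\to\xi_t(\theta),
\end{equation}
and we may pass to subsequences freely. In the Klein disc, a chord that avoids a large concentric disc is short. So, by local finiteness, the Euclidean diameters of distinct leaves, and of distinct tiles, tend to $0$.

Suppose first that the $y_n$ are corners, possibly ideal. There are three cases.
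\begin{itemize}
\item All $y_n$ are ideal. Then \eqref{proper} is the continuity of $\xi_t$.
\item The $y_n$ lie on pairwise distinct edges. Then both endpoints of the corresponding leaves tend to $\theta$, and $D_t(y_n)$ lies between their $\xi_t$-images.
\item The $y_n$ lie on one edge. Its stabilizer has finitely many orbits of corners on it, so we may assume $y_n=\gamma^{k_n}y$ with $k_n\to+\infty$, where $\gamma$ stabilizes the edge and has attracting point $\theta$. Now use the eigenvalues given by Proposition \ref{curve}(2) for $\gamma$ and $\gamma^{-1}$.
\end{itemize}

In general, let $\Pi_n$ be a polytope containing $y_n$. If the $\Pi_n$ all coincide, then $\xi_0(\theta)$ is their ideal corner, and \eqref{proper} holds because $D_t$ is continuous on the closed polytope. If they are pairwise distinct, then their tiles shrink to $\theta$. Their corners therefore tend to $\xi_0(\theta)$, the only point of $C_0$ over $\theta$. Since $D_t(y_n)$ lies in the convex hull of the images of these corners, \eqref{proper} follows from the case of corners.

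\emph{Step 3.} Both $K_0$ and $K_t$ are convex $3$-manifolds with boundary. By \eqref{faces}, $D_t$ sends boundary to boundary. By Step 1 and $(*)$ it is a local homeomorphism, and by Step 2 it is a covering. As $K_0$ is connected and $K_t$ is simply connected, it is a homeomorphism.
\end{proof}

\begin{cor}\label{core}
The pair $(D_t,\rho_t)$ is a convex core structure on $\Sigma\times[0,1]$. Its bending data are $(|t|\lambda,|t|\mu)$ if $t\ne0$, and $(\lambda,\mu)$ if $t=0$.
\end{cor}

\begin{proof}
The first assertion follows from Proposition \ref{curve} and Theorem \ref{homeo}. By \eqref{faces}, $\partial K_t$ is the union of the faces $F_{P,t}$, and $D_t$ matches faces and edges. Let $P,P'$ be adjacent along a leaf of weight $a$. By \eqref{cocycle}, the half-space $\ell_{P,t}\ge0$ is carried to the half-space $\ell_{P',t}\geq0$ by
\begin{equation}\label{rot}
b_{P',t}\,b_{P,t}^{-1}=\big(b_{P,t}\,g(\kappa)\big)\,T(s_Pa\kappa)\,\big(b_{P,t}\,g(\kappa)\big)^{-1}.
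\end{equation}
Since $g(\kappa)$ is real, the axis of this rotation lies in both planes, so it is the common edge. Hence the exterior dihedral angle there is $|t|a$ if $t\neq0$, and $a$ if $t=0$.
\end{proof}

\section{Double of convex core structure}\label{double}

\subsection{Geometry of cusps}
We first adjust $D_t$ near the punctures, so that the cusp neighborhoods do not depend on $t$.

\begin{lemma}\label{cusp}
The family $D_t$ can be modified, keeping equivariance, continuity in $t$, \eqref{faces} and Corollary \ref{core}, so that each puncture has a neighborhood $V$ for which the double of $V\times[0,1]$ along $V\times\{0,1\}$ is a cusp for every small $t$.
\end{lemma}

\begin{proof}
Let $\theta$ be a parabolic point with stabilizer $\langle\gamma\rangle$. Let $P$ and $Q$ be the upper and lower regions containing a horodisc at $\theta$. Put $p_t=\xi_t(\theta)$, and let $r_t$ be the height with respect to $p_t$.

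\emph{Coordinates.} Fix $t$. Apply $b_{P,t}^{-1}$ and then a real matrix, so that $\ell_{P,t}=-x_3$ and $p_t$ is a multiple of $(1,1,0,0)$. By Proposition \ref{curve}(3), $K_t$ lies in the chart $x_0-x_1=1$. On this chart we use the coordinates $(w,r_t)\in\B_t\times\R$, where $w=x_2+\kappa x_3$. For $\zeta\in\B_t$, the matrix
\[
N(\zeta)=\begin{pmatrix}1&\zeta\\0&1\end{pmatrix}
\]
fixes $p_t$ and acts by $(w,r_t)\mapsto(w+\zeta,r_t)$. By \eqref{equiv}, $\rho_t(\gamma)$ has become a real parabolic fixing $p_t$, so it equals $N(c)$ for some real $c\neq0$. The form $\ell_{Q,t}$ is invariant under $N(c)$, so it is a combination of $x_3$ and $x_0-x_1$. Therefore $F_{Q,t}$ lies in a plane $x_3=-d$ with $d>0$, and $K_t$ lies over the strip
\[
W=\{w\in\B_t:\ -d\le x_3\le0\}.
\]

\emph{The model.} For $R>0$ consider the slab $S_t=W\times(R,\infty)$. The reflections in its two walls are $j$ and $N(-d\kappa)\,j\,N(d\kappa)$, and their product is $N(2d\kappa)$. So the double of $S_t/\langle N(c)\rangle$ is the quotient of the horoball $\{r_t>R\}$ by the lattice generated by $N(c)$ and $N(2d\kappa)$. This is a cusp.

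\emph{The slab lies in the core.} Let $Y$ be the link of the vertex $p_0$ in the triangulation. It is a strip with boundary in $F_{P,0}\cup F_{Q,0}$, and $Y/\langle\gamma\rangle$ is a compact annulus. For $y\in Y$ with barycentric coordinates $c_v$, put $y_t=\sum c_vv_t$. Every point of the star of $p_0$, other than $p_0$, is uniquely of the form $[y_0+up_0]$ with $y\in Y$ and $u\geq0$, and $D_t$ sends it to $[y_t+up_t]$. Along this ray $w$ is constant, and
\[
r_t(y_t+up_t)=r_t(y_t)+2u/|\langle y_t,p_t\rangle_t| .
\]
Since $D_t$ is injective, $y\mapsto w(y_t)$ is injective. It induces a map of compact annuli $Y/\langle\gamma\rangle\to W/c\mathbb Z$ sending boundary to boundary, which is onto by $(*)$. After shrinking $\epsilon$, compactness gives an $R$ larger than $r_t(y_t)$ for all $y$ and $t$. Then $S_t$ is exactly the part of the image of the star where $r_t>R$.

\emph{The modification.} Let $u_t(y)>0$ be the value of $u$ at which the ray reaches height $R$. It is $\gamma$-invariant and continuous in $(t,y)$. Redefine $D_t$ on the star by
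\[
[y_0+up_0]\longmapsto\Big[y_t+u\,\frac{u_t(y)}{u_0(y)}\,p_t\Big],
\]
and extend equivariantly, doing the same for each puncture. This only reparametrizes the rays, and changes nothing on the links or at $t=0$. So the stated properties persist, and now $D_t(S_0)=S_t$. Finally, $r_0$ is constant on vertical lines, so $S_0$ is the part of $K_0$ over a horodisc. Hence $S_0/\langle\gamma\rangle=V\times[0,1]$ for a neighborhood $V$ of the puncture.
\end{proof}

\subsection{Doubling the holonomy and the developing map}

\begin{proof}[Proof of Theorem \ref{main}]
Take $D_t$ as in Lemma \ref{cusp}. Identify $\Sigma\times\mathbb S^1$ with the double of $\Sigma\times[0,1]=K_0/\Gamma$, the top going to $\Sigma\times\{1\}$ and the bottom to $\Sigma\times\{-1\}$. The edges then project to $L$.

Let $j_{P,t}=b_{P,t}\,j\,b_{P,t}^{-1}$ be the reflection in the plane of $F_{P,t}$. We define $\mathcal P_t$ by the following charts on $M$. In the interior of the first half use $D_t$, and in the interior of the second half use $j\circ D_t$. Near an interior point of the face $F_{P,0}$, use $D_t$ on the first half and $j_{P,t}\circ D_t$ on the second. The changes of chart lie in $\G_t$. By Corollary \ref{core}, $\mathcal P_t$ is the doubled convex core structure, conjugated by $\tau_t$ if $t\ne0$. This proves (1) and (2), and Lemma \ref{cusp} proves (4).

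The universal cover of $M$ is a union of copies of $K_0$ with the edges removed, glued along faces. On a given copy, the developing map is
\[
j_{P_1,t}\cdots j_{P_n,t}\circ D_t ,
\]
where $P_1,\dots,P_n$ record the faces crossed on the way from a base copy, and do not depend on $t$. Similarly, the holonomy of a given loop is a fixed product of reflections $j_{P,t}$ and an element $\rho_t(\gamma)$. All these factors are continuous in $t$, so the path $\mathcal P_t$ is continuous.

Near a component of $L$ of weight $a$, the structure is the double of a convex wedge with spacelike faces. The exterior angle of the wedge is $\varphi=|t|a$, or $\varphi=a$ if $t=0$. Such a double is the standard model of a cone singularity \cite{Dan13}. By \eqref{rot}, the holonomy $j_{P,t}\,j_{P',t}$ of a meridian is conjugate to
\[
j\,T(s_Pa\kappa)\,j\,T(-s_Pa\kappa)=T(-2s_Pa\kappa),
\]
a rotation through $2\varphi$ about the edge. For $t>0$, each half contributes the interior angle $\pi-\varphi$, so the cone angle is $2(\pi-\varphi)$. For $t\le0$, the cone angle is by convention the signed angle of this rotation, a deficit being negative, so it is $-2\varphi$. This proves (3).
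\end{proof}

\begin{thebibliography}{McM98}

\bibitem[BF20]{BF} T. Barbot and F. Fillastre, \emph{Quasi-Fuchsian co-Minkowski manifolds}, in: In the Tradition of Thurston, Springer, 2020; arXiv:1801.10429.

\bibitem[BB09]{BB} R. Benedetti and F. Bonsante, \emph{Canonical Wick rotations in 3-dimensional gravity}, Mem. Amer. Math. Soc. 198 (2009).

\bibitem[Ber70]{Ber} L. Bers, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups I}, Ann. of Math. 91 (1970), 570--600.

\bibitem[Bon05]{Bon} F. Bonahon, \emph{Kleinian groups which are almost Fuchsian}, J. Reine Angew. Math. 587 (2005), 1--15; arXiv:math/0210233.

\bibitem[BO04]{BO} F. Bonahon and J.-P. Otal, \emph{Laminations mesur\'ees de plissage des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 160 (2004), 1013--1055.

\bibitem[BS12]{BS} F. Bonsante and J.-M. Schlenker, \emph{Fixed points of compositions of earthquakes}, Duke Math. J. 161 (2012), 1011--1054.

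\bibitem[Dan13]{Dan13} J. Danciger, \emph{A geometric transition from hyperbolic to anti-de Sitter geometry}, Geom. Topol. 17 (2013), 3077--3134.

\bibitem[Dan14]{Dan14} J. Danciger, \emph{Ideal triangulations and geometric transitions}, J. Topol. 7 (2014), 1118--1154.

\bibitem[DMS20]{DMS} J. Danciger, S. Maloni and J.-M. Schlenker, \emph{Polyhedra inscribed in a quadric}, Invent. Math. 221 (2020), 237--300.

\bibitem[Dia23a]{Dia} F. Diaf, \emph{Transition of convex core doubles from hyperbolic to Anti-de Sitter geometry}, arXiv:2307.14905.

\bibitem[Dia23b]{Dia2} F. Diaf, \emph{The infinitesimal earthquake theorem for vector fields on the circle}, arXiv:2311.01262.

\bibitem[Ker92]{Ker} S. Kerckhoff, \emph{Lines of minima in Teichm\"uller space}, Duke Math. J. 65 (1992), 187--213.

\bibitem[MSS83]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 193--217.

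\bibitem[Mar74]{Mar} A. Marden, \emph{The geometry of finitely generated Kleinian groups}, Ann. of Math. 99 (1974), 383--462.

\bibitem[McM98]{McM} C. McMullen, \emph{Complex earthquakes and Teichm\"uller theory}, J. Amer. Math. Soc. 11 (1998), 283--320.

\bibitem[Mes07]{Mes} G. Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata 126 (2007), 3--45.

\bibitem[RS19]{RS} S. Riolo and A. Seppi, \emph{Geometric transition from hyperbolic to anti-de Sitter structures in dimension four}, arXiv:1908.05112.

\bibitem[Sep19]{Sep} A. Seppi, \emph{Maximal surfaces in Anti-de Sitter space, width of convex hulls and quasiconformal extensions of quasisymmetric homeomorphisms}, J. Eur. Math. Soc. 21 (2019), 1855--1913.

\bibitem[Ser05]{Ser} C. Series, \emph{Limits of quasi-Fuchsian groups with small bending}, Duke Math. J. 128 (2005), 285--329.

\bibitem[Sul85]{Sul} D. Sullivan, \emph{Quasiconformal homeomorphisms and dynamics II}, Acta Math. 155 (1985), 243--260.

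\bibitem[Thu79]{Thu} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Wol82]{Wol82} S. Wolpert, \emph{The Fenchel--Nielsen deformation}, Ann. of Math. 115 (1982), 501--528.

\bibitem[Wol87]{Wol87} S. Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. 25 (1987), 275--296.

\end{thebibliography}

\end{document}
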